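\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Un}[1]{\mathbb{U}(#1)}
\newcommand{\SU}[1]{\mathbb{SU}(#1)}
\newcommand{\Ort}[1]{\mathbb{O}(#1)}
\newcommand{\SO}[1]{\mathbb{SO}(#1)}
\newcommand{\SOneg}[1]{\mathbb{SO}^{-}(#1)}
\newcommand{\Symp}[1]{\mathbb{S}\mathrm{p}(#1)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}

\title[Wasserstein bounds for powers of random matrices]{A short proof
of the Wasserstein bounds for powers of random matrices}
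\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  This paper gives an elementary proof of the mean and tail bounds of
  E.\ Meckes and M.\ Meckes for the $L_p$-Wasserstein distance between
  the spectral measure of a power of a Haar-distributed matrix and the
  uniform measure on the circle. The mean is controlled by a single
  random variable, the sum of the eigenvalue angles, whose Laplace
  transform is a product of Cauchy determinants. The tail bound comes
  from the log-concavity of Weyl's density. All the compact classical
  groups are covered, and the factor $p$ in the original bounds
  improves to $\sqrt p$.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a uniformly distributed matrix $U\in\Un N$ repel
each other, and taking powers of $U$ weakens the repulsion until, at
the $N$th power, none is left \cite{Rains}. Meckes and Meckes
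\cite{MM} measured this effect by the $L_p$-Wasserstein distance $W_p$
from the empirical spectral measure $\mu_{N,m}$ of $U^m$ to the
uniform probability measure $\nu$ on the unit circle.

This paper gives a short proof of their main results, in a somewhat
stronger form. Throughout, $1\le m\le N$ and $1\le p<\infty$, and we
write $\alpha=\min\{1/2,1/p\}$. Theorem \ref{T:mean} gives
\begin{equation}\label{E:mean}
  \E W_p(\mu_{N,m},\nu)\le 3\sqrt p\,\frac{\sqrt{m[\log(N/m)+1]}}{N},
\end{equation}
and Theorem \ref{T:tail} gives, for $t>0$,
\begin{equation}\label{E:tail}
  \Prob\left[W_p(\mu_{N,m},\nu)\ge
    3\sqrt p\,\frac{\sqrt{m[\log(N/m)+1]}}{N}+t\right]
  \le\exp\left[-\frac{N^{1+2\alpha}t^2}{18m}\right].
\end{equation}
The bounds in \cite{MM} have $Cp$ in place of $3\sqrt p$ and $24$ in
place of $18$. Their almost sure rates follow in Corollary \ref{T:as}.

The proof in \cite{MM} adapts a method of Dallaporta \cite{Da}. It
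uses Rains's description of the spectrum of $U^m$ and the theory of
determinantal point processes to write the number of eigenvalues in an
arc as a sum of independent Bernoulli variables. It then estimates the
variance of this sum uniformly in the arc, locates each ordered
eigenvalue by Bernstein's inequality, and compares with a
discretization of $\nu$. The tail bound needs, in addition, the
Hoffman--Wielandt inequality and a logarithmic Sobolev inequality on
$\Un N$, derived from the Ricci curvature of $\SU N$. The later
accounts \cite{MMsoft,Me} take the same route, and we know of no other
proof for all $p$ and $m$. For $p=2$ there is an exact Fourier
formula, which Borda \cite{Borda} used to find the mean, variance and
limit law of $W_2^2$ (for the arc length metric) when $m=1$. He also
expressed $W_2$ as the $L_2$ norm of the logarithm of the
characteristic polynomial. His computation extends at once to bound
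the mean for every $m$ when $p\le2$, but it relies on Parseval's
identity and does not give \eqref{E:tail}.

Our proof of \eqref{E:mean} consists of two formulas. If
$\theta_1,\dots,\theta_N\in[0,2\pi)$ are the eigenvalue angles of
$U^m$ and $X=\sum_j(\theta_j-\pi)$, then
\[
\E W_p(\mu_{N,m},\nu)^p\le\E\abs{X/N}^p
\qquad\text{and}\qquad
\E e^{tX}=\prod_{k\ge1}\left(1+\frac{t^2}{k^2}\right)^{\min\{km,N\}}.
\]
The second is proved in Section \ref{S:exact}. For $m=1$ it is
equivalent to the formula of Keating and Snaith \cite{KS} for the
argument of the characteristic polynomial, and the use of Cauchy's
determinant for a symbol with one jump goes back to Fisher and Hartwig
\cite{FH}. The first, proved in Section \ref{S:wasserstein}, follows
by rotation invariance from Graham's relation between $W_p$ and
discrepancy \cite{Graham}. No kernel has to be estimated and no
individual eigenvalue has to be located.

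In Section \ref{S:concentration} we prove \eqref{E:tail} by choosing
the arguments of the eigenvalues in $\R$ so that their joint density
is uniformly log-concave. Convexity is a familiar tool for ordered
particle systems; see \cite{CL} on the line and \cite{Boursier} on the
circle. The device added here is a weight which supplies the missing
convexity in the direction of rotations. The logarithmic Sobolev
inequality of \cite{MM} is neither used nor reproved. Section
\ref{S:other} deduces the results for the other groups from the
unitary case by Jensen's inequality.

Beyond standard analysis, we quote only Weyl's integration formula,
Cauchy's determinant and the Pr\'ekopa--Leindler inequality. What we
need from \cite{Graham,KS,Rains} is proved below.

\section{An exact formula for the sum of the eigenvalue angles}
\label{S:exact}

Let $\psi_1,\dots,\psi_n$ be orthonormal in $L_2(\rho)$, and suppose
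that random points $\theta_1,\dots,\theta_n$ have density
$\frac1{n!}\abs{\det[\psi_j(\theta_k)]}^2$ with respect to
$\rho^{\otimes n}$. Expanding the determinant and its conjugate and
integrating term by term gives Andr\'eief's identity: for bounded
measurable $f$,
\begin{equation}\label{E:andreief}
  \E\prod_{j=1}^n f(\theta_j)
  =\det\left[\int f\psi_j\overline{\psi_k}\,d\rho\right]_{j,k=1}^n.
\end{equation}
Weyl's integration formula \cite[Section 3.1]{Me} says that the
unordered eigenvalue angles of a uniform matrix in $\Un n$ have such a
density, with $\psi_j(\theta)=e^{ij\theta}$ and $\rho$ uniform on
$[0,2\pi)$. Equivalently, their density is proportional to
\begin{equation}\label{E:weyl}
  \prod_{j<k}\sin^2\left(\frac{\theta_k-\theta_j}{2}\right).
\end{equation}
In this case the right side of \eqref{E:andreief} is the Toeplitz
determinant $D_n(f)=\det[\hat f(k-j)]$, where
$\hat f(l)=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{-il\theta}\,d\theta$.

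In Sections \ref{S:exact}--\ref{S:concentration}, $U$ is uniform in
$\Un N$.

\begin{prop}[Rains \cite{Rains}]\label{T:rains}
  Let $n_1,\dots,n_m\in\{\lfloor N/m\rfloor,\lceil N/m\rceil\}$ be the
  sizes of the residue classes modulo $m$ in $\{1,\dots,N\}$. The
  spectrum of $U^m$ has the law of the union of the spectra of
  independent uniform matrices in $\Un{n_1},\dots,\Un{n_m}$.
\end{prop}

\begin{proof}
  Let $f$ be continuous and $2\pi$-periodic. The $l$th Fourier
  coefficient of $f(m\,\cdot)$ is $\hat f(l/m)$ if $m$ divides $l$,
  and $0$ otherwise. Sorting the indices by residue class therefore
  makes its Toeplitz matrix block diagonal, and
  $D_N(f(m\,\cdot))=\prod_r D_{n_r}(f)$. By \eqref{E:andreief}, the
  two point processes have the same Laplace functional, hence the same
  law.
\end{proof}

For a power $m>N$ the same proof gives $N$ blocks of size one, so such
powers behave exactly like $m=N$. From now on we put
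\[
\sigma^2=2m\left[\log(N/m)+2\right].
\]

\begin{prop}\label{T:laplace}
  Let $\theta_1,\dots,\theta_N\in[0,2\pi)$ be the eigenvalue angles of
  $U^m$, and let $X=\sum_j(\theta_j-\pi)$. Then for $t\in\R$,
  \[
  \E e^{tX}=\prod_{k\ge1}\left(1+\frac{t^2}{k^2}\right)^{\min\{km,N\}}
  \le e^{\sigma^2t^2/2}.
  \]
\end{prop}

\begin{proof}
  Let $t\ne0$ and $f(\theta)=e^{t(\theta-\pi)}$ on $[0,2\pi)$, so that
  $\hat f(l)=\frac{\sinh\pi t}{\pi(t-il)}$. Cauchy's formula
  \[
  \det\left[\frac1{a_j+b_k}\right]
  =\frac{\prod_{j<k}(a_j-a_k)(b_j-b_k)}{\prod_{j,k}(a_j+b_k)},
  \]
  with $a_j=t+ij$ and $b_k=-ik$, and Euler's product
  $\frac{\sinh\pi t}{\pi t}=\prod_{k\ge1}(1+t^2/k^2)$ give
  \[
  D_n(f)=\left(\frac{\sinh\pi t}{\pi t}\right)^n
  \prod_{k=1}^{n-1}\left(\frac{k^2}{k^2+t^2}\right)^{n-k}
  =\prod_{k\ge1}\left(1+\frac{t^2}{k^2}\right)^{\min\{k,n\}}.
  \]
  By Proposition \ref{T:rains}, $\E e^{tX}=\prod_rD_{n_r}(f)$. The
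  $n_r$ differ by at most one, so $\sum_r\min\{k,n_r\}=\min\{km,N\}$,
  which proves the equality. The inequality follows from $1+y\le e^y$
  and
  \[
  \sum_{k\ge1}\frac{\min\{km,N\}}{k^2}
  \le m+\int_1^\infty\frac{\min\{ym,N\}}{y^2}\,dy=\frac{\sigma^2}{2}.
  \qedhere
  \]
\end{proof}

\section{Wasserstein distances}\label{S:wasserstein}

By definition, $W_p(\mu,\nu)^p$ is the infimum of $\E\abs{Z-Z'}^p$
over pairs of complex random variables with laws $\mu$ and $\nu$. Let
$s$ be the $2\pi$-periodic function with $s(\theta)=\theta-\pi$ on
$[0,2\pi)$. For a unitary matrix $A$ with eigenvalue angles $\theta_j$
and empirical spectral measure $\mu_A$, put
\[
S_A(\varphi)=\sum_j s(\theta_j-\varphi).
\]
The norm $\norm{S_A}_p$ is taken with respect to $d\varphi/2\pi$ over
a period. The following lemma is the part of Graham's identity
\cite{Graham} that we need.

\begin{lemma}\label{T:transport}
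  Let $A\in\Un N$ have eigenvalue angles
  $0\le\theta_1\le\dots\le\theta_N<2\pi$ with average $\bar\theta$,
  and let $c_j=\bar\theta-\pi+2\pi j/N$. Then
  \begin{equation}\label{E:transport}
    W_p(\mu_A,\nu)^p
    \le\frac1{2\pi}\sum_{j=1}^N\int_{c_{j-1}}^{c_j}
    \abs{\theta_j-\varphi}^p\,d\varphi
    =\frac{\norm{S_A}_p^p}{N^p}.
  \end{equation}
\end{lemma}

\begin{proof}
  The inequality comes from moving the arc with angles in
  $[c_{j-1},c_j)$ to the point $e^{i\theta_j}$. For the equality, put
  $\theta_{N+1}=\theta_1+2\pi$ and note that
  $S_A(\varphi)=N(c_j-\varphi)$ for $\theta_j<\varphi<\theta_{j+1}$.
  If $\Phi'(y)=\abs y^p$, then
  \[
  \frac{2\pi\norm{S_A}_p^p}{N^p}
  =\sum_{j=1}^N\bigl[\Phi(\theta_{j+1}-c_j)-\Phi(\theta_j-c_j)\bigr]
  =\sum_{j=1}^N\bigl[\Phi(\theta_j-c_{j-1})-\Phi(\theta_j-c_j)\bigr],
  \]
  because $\theta_{N+1}-c_N=\theta_1-c_0$. The terms of the last sum
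  are the integrals in \eqref{E:transport}.
\end{proof}

\begin{thm}\label{T:mean}
  For $1\le m\le N$ and $p\ge1$,
  \[
  \E W_p(\mu_{N,m},\nu)\le\frac{\E\norm{S_{U^m}}_p}{N}
  \le\frac{\sqrt{2p}\,\sigma}{N}
  \le3\sqrt p\,\frac{\sqrt{m[\log(N/m)+1]}}{N}.
  \]
\end{thm}

\begin{proof}
  Since $e^{-i\varphi/m}U$ is again uniform, $S_{U^m}(\varphi)$ has
  the law of $S_{U^m}(0)=X$ for every $\varphi$. For $q\ge1$, apply
  Proposition \ref{T:laplace} and the elementary inequality
  $\abs y^q\le(\frac{q}{et})^q(e^{ty}+e^{-ty})$ with
  $t=\sqrt q/\sigma$. This gives
  \begin{equation}\label{E:moments}
    \E\norm{S_{U^m}}_q^q=\E\abs X^q\le2e^{-q/2}(\sqrt q\,\sigma)^q.
  \end{equation}
  Take $q=p$, and use Lemma \ref{T:transport}, Jensen's inequality and
  $2/\sqrt e<\sqrt2$.
\end{proof}

The same moments already give a tail bound. For $u>0$ let
$q=(\sqrt{2p}+u)^2$. Since $NW_p(\mu_{N,m},\nu)\le\norm{S_{U^m}}_q$,
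Markov's inequality and \eqref{E:moments} show that
\begin{equation}\label{E:first-tail}
  \Prob\left[NW_p(\mu_{N,m},\nu)\ge(\sqrt{2p}+u)\sigma\right]
  \le2e^{-q/2}\le e^{-u^2/2}.
\end{equation}
This falls short of \eqref{E:tail} only by the logarithm in
$\sigma^2$, which the next section removes.

\section{Concentration}\label{S:concentration}

Call a random vector $Y$ \emph{$\kappa$-log-concave} if it has a
density $e^{-V}$ on a bounded open convex set, with $V$ smooth and
$\Hess V\ge\kappa I$, $\kappa>0$. For such a vector, any $L$-Lipschitz
function $F$ and any $\lambda,t>0$,
\begin{equation}\label{E:gauss}
  \E e^{\lambda(F(Y)-\E F(Y))}\le e^{\lambda^2L^2/(2\kappa)},
  \qquad
  \Prob[F(Y)\ge\E F(Y)+t]\le e^{-\kappa t^2/(2L^2)}.
\end{equation}
The short proof of this standard fact is recalled in the appendix.

\begin{lemma}\label{T:lift}
  There is a $\frac18\lfloor N/m\rfloor$-log-concave random vector
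  $Y\in\R^N$ such that $\{e^{iY_1},\dots,e^{iY_N}\}$ has the law of the
  spectrum of $U^m$.
\end{lemma}

\begin{proof}
  Concatenating independent $\kappa$-log-concave vectors gives another
  one, so by Proposition \ref{T:rains} we may assume that $m=1$. Let
  \[
  \mathcal C=\{x\in\R^N:x_1<\dots<x_N<x_1+2\pi\},\qquad
  \mathcal C_0=\mathcal C\cap[0,2\pi)^N.
  \]
  The map $\tau(x)=(x_2,\dots,x_N,x_1+2\pi)$ preserves Lebesgue
  measure and the set $\{e^{ix_j}\}$, and adds $2\pi$ to $\sum_jx_j$.
  The sets $\tau^l\mathcal C_0$, $l\in\Z$, partition $\mathcal C$.

  Let $w(y)=\cos^2(y/4)$ for $\abs y<2\pi$, and $w(y)=0$ otherwise.
  Since $\cos^2+\sin^2=1$, we have $\sum_{l\in\Z}w(y+2\pi l)=1$. Hence
  for every bounded measurable $g$ which depends only on the set
  $\{e^{ix_j}\}$,
  \[
  \int_{\mathcal C}g(x)\,w\Bigl(\sum_jx_j\Bigr)\,dx
  =\int_{\mathcal C_0}g(x)\,dx.
  \]
  Take $g$ to be a test function times the density \eqref{E:weyl}.
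  This shows that $\{e^{iY_j}\}$ has the required law if $Y$ has
  density
  \[
  e^{-V(x)}\propto\cos^2\Bigl(\frac14\sum_jx_j\Bigr)
  \prod_{j<k}\sin^2\left(\frac{x_k-x_j}{2}\right)
  \]
  on the bounded open convex set
  $\{x\in\mathcal C:\vert\sum_jx_j\vert<2\pi\}$. The second
  derivatives of $-\log\cos^2(y/4)$ and $-\log\sin^2(y/2)$ are at
  least $\frac18$ and $\frac12$ respectively, so for $v\in\R^N$,
  \[
  \langle(\Hess V)v,v\rangle
  \ge\frac18\Bigl[\Bigl(\sum_jv_j\Bigr)^2+\sum_{j<k}(v_k-v_j)^2\Bigr]
  =\frac N8\abs v^2.\qedhere
  \]
\end{proof}

\begin{thm}\label{T:tail}
  For $1\le m\le N$, $p\ge1$, $\alpha=\min\{1/2,1/p\}$ and $t>0$,
  \[
  \Prob\left[W_p(\mu_{N,m},\nu)\ge\frac{\sqrt{2p}\,\sigma}{N}+t\right]
  \le\exp\left[-\frac{N^{1+2\alpha}t^2}{18m}\right].
  \]
\end{thm}

\begin{proof}
  If $N\le8m$, then $2\sigma^2\le18m$, and the claim follows from
  \eqref{E:first-tail} with $u=Nt/\sigma$. If $N>8m$, then
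  $\frac18\lfloor N/m\rfloor\ge\frac N{9m}$. Let
  $F(x)=W_p(\frac1N\sum_j\delta_{e^{ix_j}},\nu)$. Matching points with
  equal indices gives
  \begin{equation}\label{E:lip}
    \abs{F(x+v)-F(x)}\le\Bigl(\frac1N\sum_j\abs{v_j}^p\Bigr)^{1/p}
    \le N^{-\alpha}\abs v.
  \end{equation}
  Apply \eqref{E:gauss} to the vector of Lemma \ref{T:lift}, and bound
  $\E F(Y)$ by Theorem \ref{T:mean}.
\end{proof}

\begin{cor}\label{T:as}
  Let $U_N$ be uniform in $\Un N$ for each $N$, with any joint
  distribution, and let $1\le m_N\le N$. For each $p\ge1$, almost
  surely
  \[
  W_p(\mu_{N,m_N},\nu)\le
  C\sqrt p\,\frac{\sqrt{m_N\log N}}{N^{1/2+\alpha}}
  \]
  for all large $N$, where $C$ is an absolute constant.
\end{cor}

\begin{proof}
  For $t=5N^{-1/2-\alpha}\sqrt{m_N\log N}$, the bound in Theorem
  \ref{T:tail} is $N^{-25/18}$. This is summable, so the
  Borel--Cantelli lemma applies.
\end{proof}

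\section{Other groups}\label{S:other}

If $A$ is uniform in $\SU N$ and $\omega$ is an independent uniform
point of the circle, then $\omega A$ is uniform in $\Un N$, since its
law is invariant under multiplication by unit scalars and by $\SU N$.
Rotating a measure does not change its distance to $\nu$. So, as noted
in \cite{MM}, the bounds above hold unchanged for $\SU N$.

The remaining groups can also be reduced to the unitary group. Let
$\SOneg N$ be the coset of determinant $-1$ in $\Ort N$, and for even
$N$ let $\Symp N$ be the compact symplectic group of $N\times N$
complex matrices. The letters $C$ and $c$ denote positive absolute
constants which may change from line to line.

\begin{thm}\label{T:other}
  Let $A$ be uniform in $\Ort N$, $\SO N$, $\SOneg N$ or $\Symp N$.
  For $1\le m\le N$, $p\ge1$ and $t>0$, we have
  $\E W_p(\mu_{A^m},\nu)\le C\sqrt p\,\sigma/N$ and
  \[
  \Prob\left[W_p(\mu_{A^m},\nu)\ge\frac{C\sqrt p\,\sigma}{N}+t\right]
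  \le\exp\left[-\frac{cN^{1+2\alpha}t^2}{m}\right].
  \]
  Consequently Corollary \ref{T:as} holds in these cases too.
\end{thm}

\begin{proof}
  By Lemma \ref{T:transport}, it suffices to show that for all
  $\lambda>0$,
  \begin{equation}\label{E:goal}
    \E\exp\bigl(\lambda\norm{S_{A^m}}_p\bigr)
    \le\exp\bigl(C\lambda\sqrt p\,\sigma+C\lambda^2mN^{1-2\alpha}\bigr).
  \end{equation}
  Indeed, letting $\lambda\to0$ bounds the mean, and Markov's
  inequality bounds the tail. We may assume $N\ge2$, since
  $\abs s\le\pi$ and $\sigma\ge2$.

  \emph{The unitary case of \eqref{E:goal}.} By \eqref{E:transport},
  $N^{-1}\norm{S_A}_p$ is the $L_p$ norm of
  $(j,u)\mapsto\theta_j-c_j+u$ for the uniform probability measure on
  $\{1,\dots,N\}\times[0,2\pi/N]$. Adding a vector $v$ to the ordered
  angles adds $v_j-\bar v$ to this function. Centering does not
  increase $\abs v$, so the norm changes by at most
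  $N^{-\alpha}\abs v$, as in \eqref{E:lip}. Any segment in $\R^N$
  splits into finitely many pieces, inside each of which the ordered
  angles of $\diag(e^{ix_j})$ are a fixed permutation of $x$ plus a
  constant vector. The continuous function
  $x\mapsto\Vert S_{\diag(e^{ix_j})}\Vert_p$ is therefore
  $N^{1-\alpha}$-Lipschitz. Now \eqref{E:goal} for $\Un N$ follows
  from \eqref{E:gauss}, Lemma \ref{T:lift} and Theorem \ref{T:mean}.

  \emph{Comparison with the orthogonal cosets.} Let $O_+\in\SO N$ and
  $O_-\in\SOneg N$ be independent and uniform, and let $U$ be uniform
  in $\Un{N-1}$. Put $J=\{1-\frac N2,2-\frac N2,\dots,\frac N2-1\}$.
  The span of the functions $e^{ia\theta}$, $a\in J$, on $(-\pi,\pi)$
  has an orthonormal basis consisting of $\sqrt2\cos a\theta$ and
  $\sqrt2\sin a\theta$ for positive $a\in J$, together with $1$ if
  $0\in J$.

  Apart from the eigenvalues $\pm1$ forced by the determinant, the
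  eigenvalues of $O_\pm$ come in pairs $e^{\pm i\theta_j}$ with
  $\theta_j\in(0,\pi)$. Weyl's formula \cite[Sections 3.1--3.2]{Me}
  says that these $\theta_j$ have the density
  $\frac1{n!}\abs{\det[\psi_j(\theta_k)]}^2$, with $\rho$ uniform on
  $(0,\pi)$. For one coset the $\psi_j$ are the even functions in our
  basis, and for the other they are the odd ones.

  For an even function $f$, the determinant $D_{N-1}(f)$ computed in
  this basis splits into an even block and an odd block. By
  \eqref{E:andreief}, the absolute values of the angles of $U$, taken
  in $(-\pi,\pi)$, thus have the law of the union of the $\theta_j$ of
  $O_+$ and $O_-$. In other words, the spectra of $O_+\oplus O_-$ and
  $U\oplus\overline U\oplus\diag(1,-1)$ have the same law, a fact also
  due to Rains \cite{Rains}. Write $S_\pm=S_{O_\pm^m}$. The function
  $S_A$ is additive under direct sums, and $\norm{S_A}_p$ is unchanged
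  by complex conjugation of $A$, so
  \begin{equation}\label{E:compare}
    \E\exp\bigl(\lambda\norm{S_++S_-}_p\bigr)
    \le e^{2\pi\lambda}\,\E\exp\bigl(2\lambda\norm{S_{U^m}}_p\bigr).
  \end{equation}

  \emph{Separating the two cosets.} By \eqref{E:andreief} to first
  order at $f=1$, the $\theta_j$ of either coset have mean density
  $\sum_j\psi_j(\theta)^2=\frac12\sum_{a\in J}(1+\eta\cos2a\theta)$
  with respect to $\rho$, where $\eta=1$ for the even functions and
  $\eta=-1$ for the odd ones. We also have the Fourier expansion
  \[
  s(\theta-\varphi)+s(-\theta-\varphi)
  =4\sum_{k\ge1}\frac{\cos k\theta\,\sin k\varphi}{k}.
  \]
  Hence, for almost every $\varphi$, the conjugate pairs contribute
  \[
  2\eta\sum_{\substack{1\le k\le(N-2)/m\\ km\equiv N\ (\mathrm{mod}\ 2)}}
  \frac{\sin k\varphi}{k}
  \]
  to $\E S_\pm(\varphi)$. The congruence selects all $k$, the even
  $k$, the odd $k$, or none. The partial sums of
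  $\sum_k k^{-1}\sin k\varphi$ are uniformly bounded, and the forced
  eigenvalues contribute at most $2\pi$, so
  $\norm{\E S_\pm}_\infty\le C$. Jensen's inequality, conditionally on
  $O_\pm$, now gives
  \[
  \E\exp\bigl(\lambda\norm{S_\pm}_p\bigr)
  \le e^{C\lambda}\,\E\exp\bigl(\lambda\norm{S_\pm+\E S_\mp}_p\bigr)
  \le e^{C\lambda}\,\E\exp\bigl(\lambda\norm{S_++S_-}_p\bigr).
  \]
  With \eqref{E:compare} and the unitary case, this proves
  \eqref{E:goal} for both cosets. (If $m=N$, use that the spectra of
  $U^N$ and $U^{N-1}$ have the same law.)

  Averaging over the two cosets gives \eqref{E:goal} for $\Ort N$.
  Finally, by Weyl's formula, the spectrum of a uniform matrix in
  $\Symp N$ has the same law as that of a uniform matrix in
  $\SOneg{N+2}$ with the eigenvalues $\pm1$ removed. Removing them
  changes $S_{A^m}$ by at most $2\pi$, so \eqref{E:goal} holds for
  $\Symp N$ as well.
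\end{proof}

\section*{Appendix: concentration for log-concave densities}

We prove \eqref{E:gauss} by the method of Maurey \cite{Maurey} and
Bobkov and Ledoux \cite{BL}. The Pr\'ekopa--Leindler inequality
\cite[Section 2.2]{Ledoux} states that if $0<\eps<1$ and nonnegative
measurable functions on $\R^N$ satisfy
$h((1-\eps)x+\eps y)\ge f(x)^{1-\eps}g(y)^\eps$ for all $x,y$, then
$\int h\ge(\int f)^{1-\eps}(\int g)^\eps$.

Put $B=\lambda^2L^2/(2\kappa)$. For $x,y$ in the domain of $V$,
\begin{align*}
  (1-\eps)V(x)+\eps V(y)-V((1-\eps)x+\eps y)
  &\ge\eps(1-\eps)\frac\kappa2\abs{x-y}^2\\
  &\ge\eps(1-\eps)\bigl[\lambda F(y)-\lambda F(x)-B\bigr].
\end{align*}
So the inequality applies to $f=e^{-\eps\lambda F-V}$,
$g=e^{(1-\eps)\lambda F-V}$ and $h=e^{\eps(1-\eps)B-V}$, all extended
by zero. Raising its conclusion to the power $1/\eps$ gives
\[
\bigl(\E e^{-\eps\lambda F(Y)}\bigr)^{(1-\eps)/\eps}\,
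\E e^{(1-\eps)\lambda F(Y)}\le e^{(1-\eps)B}.
\]
Since $F(Y)$ is bounded, letting $\eps\to0$ proves the first bound in
\eqref{E:gauss}. The second follows by Markov's inequality with
$\lambda=\kappa t/L^2$.

\end{document}
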